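\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Sc}{\operatorname{Sc}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cq}{\mathcal{Q}}
\newcommand{\bh}{\boldsymbol{h}}
\newcommand{\hg}{\hat{g}}
\newcommand{\hG}{\hat{G}}
\newcommand{\hM}{\hat{M}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Sub-product Poincar\'e-Einstein metrics from the hyperbolic model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gover and Leitner showed that a product of two Einstein
(pseudo-)metrics with matching scalar curvatures is the conformal
infinity of an explicit Poincar\'e-Einstein metric. We give a short
proof, valid in all dimensions and signatures. The Leibniz rule,
applied in normal coordinates, reduces the theorem to the case of
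factors of constant curvature, and in that case the metric is
hyperbolic. No connection is computed, and no curvature formula for
cones, warped products or ambient metrics is used. The argument also
gives the converse, the full curvature tensor, and the Ricci-flat
ambient metric.
\end{abstract}

\maketitle

\section{Introduction}

Poincar\'e-Einstein metrics were introduced by Fefferman and Graham
\cite{FGast,FGbook} as a tool for conformal geometry. They can be
constructed formally, or by perturbation of known ones \cite{GrLee},
but they are seldom available in closed form. The explicit families
are therefore much used, for instance in the study of conformally
invariant powers of the Laplacian \cite{CM,Juhl}.

Consider a manifold of dimension $n+1$ with boundary $M$, and a
defining function $r\geq 0$ for $M$. We call a pseudo-Riemannian
metric $g^+$ on the interior {\em Poincar\'e-Einstein} if
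$\Ric(g^+)=-ng^+$ and $r^2g^+$ extends to the boundary as a smooth
metric which is non-degenerate on $TM$. The conformal class induced on
$M$ is the {\em conformal infinity}. As in \cite{GL}, compactness is
not part of the definition.

Our subject is the main result of Gover and Leitner
\cite[Theorem 4.1]{GL}. Let $(M_1^{m_1},g_1)$ and $(M_2^{m_2},g_2)$,
with $m_1\geq 1$ and $m_2\geq 0$, be Einstein manifolds such that
$\Sc(g_1)=2m_1(m_1-1)\mu$ and $\Sc(g_2)=-2m_2(m_2-1)\mu$ for some
$\mu\in\R$. The result is that the {\em sub-product} metric
\begin{equation}\label{gplus}
g^+=r^{-2}\big(dr^2+(1-\mu r^2/2)^2g_1+(1+\mu r^2/2)^2g_2\big)
\end{equation}
is Poincar\'e-Einstein, with conformal infinity $[g_1\times g_2]$. The
full statement is Theorem \ref{main} below.

The proof given here has two steps. In section \ref{exch} we show that
the Einstein equation for $g^+$ is unaffected if a factor is exchanged
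for another with the same signature and Einstein constant. So the
factors may be taken to have constant curvature. In section
\ref{model} we see that \eqref{gplus} is then the metric of a
hyperboloid, essentially because $(1+x)^2-(1-x)^2=4x$. The theorem
follows in section \ref{Pm}, together with a converse. In section
\ref{ambs} the same two steps give the ambient version
\cite[Theorem 2.1]{GL}. We assume three textbook facts: normal
coordinates exist, curvature is linear in the second derivatives of
the metric up to lower order terms, and the standard quadrics have
constant curvature.

Let us compare this with the existing routes. In \cite[section 2]{GL}
the ambient metric is substituted into the Fefferman-Graham formulae
for the Ricci tensor, and each type of component is shown to vanish.
The Einstein equation for $g^+$ is then deduced from the formula for
the Ricci tensor of a cone. A shorter argument, for $\mu\neq0$, is in
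\cite[section 3]{GL}, where the ambient metric is recognised as a
product of two cones. This uses the cone formula three times: once for
each factor, and once to descend to $g^+$. One may also substitute
\eqref{gplus} into the Ricci formulae for multiply warped products
\cite{DU}, or, when $m_1+m_2\geq3$, start from the ambient connection
and curvature found by Armstrong and Leistner \cite{AL}. Each of these
routes rests on finding the connection and curvature of a metric built
from general factors. That calculation is what the present proof
removes. It also has no need to pass through an ambient metric.

What is offered here is the proof, since the statements of both steps
are known. The conclusion of Lemma \ref{exchange} can be read off from
the warped product formulae \cite{Besse,DU,ON}, and it is familiar in
relativity, see for example \cite{Bir}. Here it is obtained without
those formulae, and so can be used in place of them. The maps in Lemma
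\ref{hyp} are classical coordinate systems on hyperbolic space, and
the first of them is the constant curvature case of the cone product
in \cite{GL}. That case is also discussed by Juhl
\cite[section 10]{Juhl}, and falls under the theory of conformally
flat boundaries \cite[Chapter 7]{FGbook}. We have not seen the general
theorem deduced from it in this way.

\section{Exchanging Einstein factors}\label{exch}

Metrics are smooth and pseudo-Riemannian, and in a signature $(p,q)$
the number $p$ counts positive directions. A metric is Einstein if
$\Ric(g)=cg$ for a constant $c$. A tensor on a factor of a product and
its pull-back to the product are denoted by the same symbol.

We write $R(g)$ for the curvature tensor with all indices lowered, so
that $\Ric(g)_{bd}=g^{ac}R(g)_{abcd}$. In any coordinates, $R(g)$ is
the sum of $L(g)$ and an expression in $g$ and its first derivatives,
where $L$ is the linear operator
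$$
L(k)_{abcd}=\tfrac12\big(\partial_b\partial_c k_{ad}
+\partial_a\partial_d k_{bc}-\partial_a\partial_c k_{bd}
-\partial_b\partial_d k_{ac}\big).
$$
Hence, at a point where two metrics $g$ and $\hg$ have the same 1-jet,
\begin{equation}\label{lin}
R(g)-R(\hg)=L(g-\hg).
\end{equation}

\begin{lemma}\label{exchange}
For $i=1,2$ let $(M_i,g_i)$ and $(\hM_i,\hg_i)$ be Einstein manifolds
with the same dimension, signature and Einstein constant $c_i$. Let
$f_1,f_2$ be functions on a pseudo-Riemannian manifold $(B,g_B)$ such
that
$$
G=g_B+f_1^2g_1+f_2^2g_2\quad\text{and}\quad
\hG=g_B+f_1^2\hg_1+f_2^2\hg_2
$$
are non-degenerate on $B\times M_1\times M_2$ and
$B\times\hM_1\times\hM_2$ respectively. If $\Ric(\hG)=c\,\hG$ for a
constant $c$, then $\Ric(G)=c\,G$.
\end{lemma}

\noindent{\bf Proof:} Fix a point $P=(z,x_1,x_2)$ of
$B\times M_1\times M_2$. Use normal coordinates to identify a
neighbourhood of $x_i$ with a neighbourhood of some point of $\hM_i$,
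so that $k_i:=g_i-\hg_i$ has vanishing 1-jet at $x_i$. Then
$G-\hG=\sum_i f_i^2k_i$ has vanishing 1-jet at $P$. In a second
derivative of $f_i^2k_i$, the only term which survives at $P$ is the
one where both derivatives fall on $k_i$. So in product coordinates
\eqref{lin} gives, at $P$,
\begin{equation}\label{Rdiff}
R(G)-R(\hG)=\sum_i f_i^2L(k_i)=\sum_i f_i^2\big(R(g_i)-R(\hg_i)\big).
\end{equation}
(The tensor $k_i$ has components only along $M_i$ and depends only on
the coordinates of $M_i$, so $L(k_i)$ may be calculated on $M_i$.) At
$P$ the metrics $G$ and $\hG$ have the same inverse, whose $M_i$ block
is $f_i^{-2}g_i^{-1}=f_i^{-2}\hg_i^{-1}$. Contracting \eqref{Rdiff}
with it we obtain
\begin{equation}\label{Ricdiff}
\Ric(G)-\Ric(\hG)=\sum_i\big(\Ric(g_i)-\Ric(\hg_i)\big).
\end{equation}
The right-hand side is $\sum_i c_ik_i$, which is zero at $P$. Thus
$\Ric(G)=\Ric(\hG)=c\,\hG=c\,G$ at $P$. \quad $\square$

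\medskip

A factor of dimension 0 contributes no term to these sums, and the
corresponding function $f_i$ is allowed to vanish.

\section{The constant curvature setting}\label{model}

Fix a signature $(p,q)$, put $m=p+q$, and let $\kappa\in\R$. We define
the {\em model of curvature $\kappa$} as follows. For $\kappa=0$ it is
the flat space $\R^{p,q}$. Otherwise it is the quadric
$$
\{x\in V:\ip{x}{x}=1/\kappa\},
$$
where $V=\R^{p+1,q}$ if $\kappa>0$ and $V=\R^{p,q+1}$ if $\kappa<0$.
Its metric $\hg$ has signature $(p,q)$ and satisfies
\begin{equation}\label{const}
R(\hg)_{abcd}=\kappa(\hg_{ac}\hg_{bd}-\hg_{ad}\hg_{bc}),\qquad
\Ric(\hg)=(m-1)\kappa\,\hg ,
\end{equation}
see \cite[Chapter 4]{ON}. This includes $m\leq1$, where all the terms
in \eqref{const} are zero. For $m=0$ the quadric is a pair of points.

Now let $g_1$, $g_2$ be any metrics, in dimensions $m_1\geq1$ and
$m_2\geq0$. Put $n=m_1+m_2$ and let $\mu\in\R$. With $g^+$ as in
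\eqref{gplus}, the set of $r\geq0$ at which $r^2g^+$ is non-degenerate
is
\begin{equation}\label{I}
I=\begin{cases}
[0,\infty) & \text{if $\mu=0$, or if $\mu<0$ and $m_2=0$,}\\
[0,\infty)\setminus\{\sqrt{2/|\mu|}\} & \text{otherwise.}
\end{cases}
\end{equation}
Over $B=I\setminus\{0\}$ the metric has the form considered in Lemma
\ref{exchange}:
\begin{equation}\label{warp}
g^+=\frac{dr^2}{r^2}+f_1^2g_1+f_2^2g_2,\qquad
f_1=\frac1r-\frac{\mu r}{2},\quad f_2=\frac1r+\frac{\mu r}{2}.
\end{equation}

\begin{lemma}\label{hyp}
Let $\hg_1$ and $\hg_2$ be the metrics of models of curvature $2\mu$
and $-2\mu$ respectively. Then the metric $\hg^+$ formed from them by
\eqref{warp} has constant curvature $-1$.
\end{lemma}

\noindent{\bf Proof:} It is enough to find a map $F$, into a
pseudo-Euclidean space of dimension $n+2$, with $\ip{F}{F}=-1$ and
$\ip{dF}{dF}=\hg^+$. Since $\hg^+$ is non-degenerate, such a map is a
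local isometry to an $(n+1)$-dimensional model of curvature $-1$.

For $\mu\neq0$ the factors are the quadrics $\ip{x_1}{x_1}=1/(2\mu)$
in $V_1$ and $\ip{x_2}{x_2}=-1/(2\mu)$ in $V_2$. Take
$$
F=(f_1x_1,\,f_2x_2)\in V_1\oplus V_2 .
$$
We have $f_2^2-f_1^2=2\mu$, and so $\ip{F}{F}=-1$. Also
$f_1'=-f_2/r$, $f_2'=-f_1/r$ and $\ip{x_i}{dx_i}=0$, and so
$$
\ip{dF}{dF}=\frac{f_2^2-f_1^2}{2\mu}\,\frac{dr^2}{r^2}
+f_1^2\hg_1+f_2^2\hg_2=\hg^+ .
$$

For $\mu=0$ the product of the factors is a pseudo-Euclidean space
$E$, and $\hg^+=r^{-2}(dr^2+\ip{dx}{dx})$ is the usual half-space
metric. Give $E\oplus\R^2$ the quadratic form
$(y,u,w)\mapsto\ip{y}{y}+2uw$, and define $F$ by
$rF=\big(x,1,-\tfrac12(\ip{x}{x}+r^2)\big)$. Then $\ip{F}{F}=-1$, and
hence
$\ip{dx}{dx}=\ip{d(rF)}{d(rF)}=r^2\ip{dF}{dF}-dr^2$.
\quad $\square$

\section{The Poincar\'e metric}\label{Pm}

Suppose that $g_1$ and $g_2$ are Einstein and that
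\begin{equation}\label{rel}
m_2(m_2-1)\Sc(g_1)=-m_1(m_1-1)\Sc(g_2).
\end{equation}
Since scalar curvature vanishes in dimensions 0 and 1, this says
exactly that there is a real number $\mu$ with
\begin{equation}\label{mu}
\Sc(g_1)=2m_1(m_1-1)\mu,\qquad \Sc(g_2)=-2m_2(m_2-1)\mu .
\end{equation}
This number is arbitrary when $m_1,m_2\leq1$, and unique otherwise.

\begin{theorem}[Gover-Leitner]\label{main}
Let $(M_1^{m_1},g_1)$ and $(M_2^{m_2},g_2)$, with $m_1\geq1$ and
$m_2\geq0$, be Einstein manifolds of signatures $(p_1,q_1)$ and
$(p_2,q_2)$ which satisfy \eqref{rel}. Let $\mu$ be any solution of
\eqref{mu}, and let $I$ be as in \eqref{I}. Then \eqref{gplus} defines
a metric $g^+$ of signature $(p_1+p_2+1,q_1+q_2)$ on the interior of
$M_1\times M_2\times I$, and
$$
\Ric(g^+)=-(m_1+m_2)\,g^+ .
$$
It is Poincar\'e-Einstein, with conformal infinity
$(M_1\times M_2,[g_1\times g_2])$.
\end{theorem}

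\noindent{\bf Proof:} The tensor $r^2g^+$ is smooth and non-degenerate
on $M_1\times M_2\times I$, has the stated signature, and equals
$dr^2+g_1+g_2$ at $r=0$. So only the Einstein equation needs proof.

Let $\hg_1$ and $\hg_2$ be the model metrics of curvature $2\mu$ and
$-2\mu$ with the signatures of $g_1$ and $g_2$. By \eqref{const} and
\eqref{mu}, $g_i$ and $\hg_i$ have the same Einstein constant. Lemma
\ref{hyp} gives $\Ric(\hg^+)=-n\hg^+$, and then Lemma \ref{exchange}
gives $\Ric(g^+)=-ng^+$. \quad $\square$

\medskip

With no further work we obtain the whole curvature tensor. For a
metric $g$ and a constant $\kappa$, put
$$
C_\kappa(g)_{abcd}:=R(g)_{abcd}-\kappa(g_{ac}g_{bd}-g_{ad}g_{bc}).
$$

\begin{corollary}\label{curv}
For arbitrary metrics $g_1$, $g_2$ and any $\mu\in\R$, the metric
\eqref{warp} satisfies
\begin{align*}
C_{-1}(g^+)&=f_1^2\,C_{2\mu}(g_1)+f_2^2\,C_{-2\mu}(g_2),\\
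\Ric(g^+)+ng^+&=\big(\Ric(g_1)-2\mu(m_1-1)g_1\big)\\
&\qquad+\big(\Ric(g_2)+2\mu(m_2-1)g_2\big).
\end{align*}
In particular $g^+$ is Poincar\'e-Einstein only if $g_1$ and $g_2$ are
Einstein and satisfy \eqref{mu}.
\end{corollary}

\noindent{\bf Proof:} The pointwise identities \eqref{Rdiff} and
\eqref{Ricdiff} were derived without the Einstein hypothesis. Apply
them to $g^+$ and $\hg^+$, and insert the curvatures of $\hg_i$ and
$\hg^+$ from \eqref{const} and Lemma \ref{hyp}. The two bracketed
tensors live on different factors, so their sum vanishes only if both
do. \quad $\square$

\section{Ambient metrics}\label{ambs}

Finally we recover \cite[Theorem 2.1]{GL}. Put $M=M_1\times M_2$ and
$g=g_1\times g_2$, of signature $(p,q)$. The ray bundle $\cq$ of
metrics in $[g]$ is identified with $M\times\R_+$ by
$(x,t)\mapsto t^2g_x$. Let $\tilde I\subset\R$ be an open set
containing $0$, with coordinate $\rho$. A metric of signature
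$(p+1,q+1)$ on $\cq\times\tilde I$ is an {\em ambient metric} for
$[g]$ if it is homogeneous of degree 2 under dilations of $t$, and
pulls back to $t^2g$ on $\cq\times\{0\}$.

\begin{theorem}[Gover-Leitner]\label{amb}
Let $g_1$, $g_2$ and $\mu$ be as in Theorem \ref{main}. Let $\tilde I$
consist of those $\rho\in\R$ for which $1+\mu\rho\neq0$ and, if
$m_2\geq1$, also $1-\mu\rho\neq0$. Then
$$
\bh=2t\,dt\,d\rho+2\rho\,dt^2
+t^2\big((1+\mu\rho)^2g_1+(1-\mu\rho)^2g_2\big)
$$
is a Ricci-flat ambient metric for $[g]$ on $\cq\times\tilde I$.
\end{theorem}

\noindent{\bf Proof:} The homogeneity and the condition at $\rho=0$
can be seen from the formula. With $v=t\rho$ we have
$$
\bh=2\,dt\,dv+(t+\mu v)^2g_1+(t-\mu v)^2g_2 ,
$$
which shows the signature. By Lemma \ref{exchange}, with
$g_B=2\,dt\,dv$ and $c=0$, it suffices to prove Ricci-flatness when
the factors are the models. We use the notation from the proof of
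Lemma \ref{hyp}, and set
$$
\Phi=\begin{cases}
\big((t+\mu v)x_1,\,(t-\mu v)x_2\big)\in V_1\oplus V_2
 & \text{if }\mu\neq0,\\[1mm]
\big(tx,\;t,\;v-\tfrac12t\ip{x}{x}\big)\in E\oplus\R^2
 & \text{if }\mu=0.
\end{cases}
$$
Then $\ip{d\Phi}{d\Phi}=\bh$. In the first case this is because
$(dt+\mu\,dv)^2-(dt-\mu\,dv)^2=4\mu\,dt\,dv$. In the second it is
because $\ip{d(tx)}{d(tx)}=t^2\ip{dx}{dx}+dt\,d(t\ip{x}{x})$. So for
the models $\Phi$ is a local isometry to a pseudo-Euclidean space, and
$\bh$ is flat. \quad $\square$

\begin{thebibliography}{99}

\bibitem{AL} S. Armstrong and T. Leistner, {\em Ambient connections
realising conformal Tractor holonomy}, Monatsh. Math. {\bf 152}
(2007), 265--282. arXiv:math/0606410.

\bibitem{Besse} A.L. Besse, {\em Einstein manifolds}, Springer,
Berlin, 1987.

\bibitem{Bir} D. Birmingham, {\em Topological black holes in anti-de
Sitter space}, Class. Quantum Grav. {\bf 16} (1999), 1197--1205.
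arXiv:hep-th/9808032.

\bibitem{CM} J.S. Case and A. Malchiodi, {\em A factorization of the
GJMS operators of special Einstein products and applications},
arXiv:2310.12013.

\bibitem{DU} F. Dobarro and B. \"Unal, {\em Curvature of multiply
warped products}, J. Geom. Phys. {\bf 55} (2005), 75--106.
arXiv:math/0406039.

\bibitem{FGast} C. Fefferman and C.R. Graham, {\em Conformal
invariants}, in: \'Elie Cartan et les math\'ematiques d'aujourd'hui,
Ast\'erisque, hors s\'erie (1985), 95--116.

\bibitem{FGbook} C. Fefferman and C.R. Graham, {\em The ambient
metric}, Annals of Mathematics Studies {\bf 178}, Princeton University
Press, 2012. arXiv:0710.0919.

\bibitem{GL} A.R. Gover and F. Leitner, {\em A sub-product
construction of Poincar\'e-Einstein metrics}, Internat. J. Math.
{\bf 20} (2009), 1263--1287. Numbering follows arXiv:math/0608044.

\bibitem{GrLee} C.R. Graham and J.M. Lee, {\em Einstein metrics with
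prescribed conformal infinity on the ball}, Adv. Math. {\bf 87}
(1991), 186--225.

\bibitem{Juhl} A. Juhl, {\em On conformally covariant powers of the
Laplacian}, arXiv:0905.3992.

\bibitem{ON} B. O'Neill, {\em Semi-Riemannian geometry with
applications to relativity}, Academic Press, New York, 1983.

\end{thebibliography}

\end{document}
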